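\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}
\def\rank{\operatorname{rank}}
\def\Bin{\operatorname{Bin}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}

\title{The Rank of the Sandpile Group of a Random Bipartite Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koplewitz found the expected $p$-rank of the sandpile group of a random bipartite graph up to $O(1)$, for a fixed prime $p$ and a constant edge probability $q$. We treat all primes simultaneously, and find the expected rank of the whole group, as well as each expected $p$-rank, up to $o(1)$. We only assume $q(1-q)\ge C\log n/n$, which is optimal up to the constant. As a consequence, the group is cyclic with limiting probability $\frac34\prod_{i\ge1}\zeta(2i+1)^{-1}\approx0.5951$ if the ratio of the sides lies in $(\frac12,1]$, and with half that probability if it equals $\frac12$. This explains the values observed numerically by Koplewitz.
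\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Main Theorem}

Fix $0<\alpha\le1$. The random bipartite graph $G=G(n,\alpha,q)$ has sides $L$ and $R$ of sizes $n$ and $m=\lfloor\alpha n\rfloor$. Its possible edges appear independently with probability $q$, which may depend on $n$. Let $\Gamma(G)$ be its sandpile group, and let $r_p=\dim\Gamma(G)/p\Gamma(G)$ be the $p$-rank. The least number of generators of the group is $\rank\Gamma(G)=\max_p r_p$.

For an odd prime $p$, let $\xi_p$ be a sum of independent Bernoulli variables with means $1/(p^i+1)$, $i\ge1$. Define $\xi_2$ in the same way, but with $i\ge0$. Take the $\xi_p$ independent, and put
\[\lambda_p=\E(\xi_p),\qquad \lambda=\E\big(\max_p\xi_p\big)\approx1.51.\]

\begin{thm}\label{thm:main}
There is a constant $C=C(\alpha)$ with the following property. Suppose that $q(1-q)\ge C\log n/n$. Then for every prime $p$, as $n\to\infty$, $\E(r_p)$ equals
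\begin{enumerate}
\item $\frac np-m+1+o(1)$ if $\alpha<\frac1p$;
\item $\lambda_p+o(1)$ if $\alpha>\frac1p$;
\item $\sqrt{\frac{(p-1)n}{2\pi p^2}}+\frac12\big(\frac np-m+1+\lambda_p\big)+o(1)$ if $\alpha=\frac1p$.
\end{enumerate}
Moreover, the expected rank of the whole group $\Gamma(G)$ is given by the formulas for $p=2$, with $\lambda$ in place of $\lambda_2$.
\end{thm}

Koplewitz \cite[Theorem 1]{K} proved (1)--(3) with error $O(1)$, for $\alpha<1$ and constant $q$. The main point of Theorem~\ref{thm:main} is its last sentence. It concerns every prime that can divide $|\Gamma(G)|$, so it does not follow from limit laws at fixed primes.

The computations reported in \cite{K} suggest that $\Gamma(G)$ is cyclic with probability about $0.60$ for $\alpha>\frac12$ and about $0.29$ for $\alpha=\frac12$. We show that the limits exist and identify them.

\begin{cor}\label{cor:cyclic}
Under the hypothesis of Theorem~\ref{thm:main}, the probability that $\Gamma(G)$ is cyclic tends to $\frac34\prod_{i\ge1}\zeta(2i+1)^{-1}\approx0.5951$ if $\alpha>\frac12$, and to $\frac38\prod_{i\ge1}\zeta(2i+1)^{-1}\approx0.2976$ if $\alpha=\frac12$.
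\end{cor}

\begin{cor}\label{cor:law}
Under the same hypothesis, $\rank\Gamma(G)$ converges in distribution to $\max_p\xi_p$ if $\alpha>\frac12$. If $\alpha<\frac12$, then with probability tending to $1$ it equals the number of vertices of even degree in $L$, minus $m-1$.
\end{cor}

The order $\log n/n$ is necessary for both $q$ and $1-q$, as we show in Section~\ref{sec:cors}. We do not determine the best constant $C$.

\subsection{Connection to Earlier Work}

Wood \cite{W} found the limiting law of the sandpile group of an Erd\H os--R\'enyi graph at finitely many primes. Nguyen and Wood \cite{NW} then proved that, for edge probability $\frac12$, this group is cyclic with limiting probability $\prod_{i\ge1}\zeta(2i+1)^{-1}$.

For bipartite graphs, the strongest results we know of are due to Singhal \cite{S}, and address conjectures from \cite{BDK,FKSW}. For one fixed prime $p$, constant $q$ and $\frac1p<\alpha\le1$, he proves that $r_p$ converges in distribution to $\xi_p$. For odd $p$ he also finds the law of the Sylow $p$-subgroup. Thus case (2) of Theorem~\ref{thm:main}, for a single prime and constant $q$, is essentially known. We consider only ranks, but we allow all primes at once, all $\alpha$, and sparse graphs.

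We borrow several ideas. Singhal observed that moments should be computed after restricting the degrees in $L$. The use of parity to settle a moment problem at $p=2$ appears in \cite{HB,Me,S}. From \cite{NW} we take the division of the primes by size, the reshuffling of the neighbors of two vertices, and the union bound over the prime factors of a minor. The work here lies in the estimates needed for these ideas in a sparse bipartite graph, Propositions~\ref{prop:moments} and~\ref{prop:rich}, and in a form of the reshuffling argument that takes only one step.

The paper is organized as follows. Section~\ref{sec:background} collects background. In Section~\ref{sec:model} we state Theorem~\ref{thm:strong}, which describes the $p$-ranks jointly, and deduce Theorem~\ref{thm:main} from it. Section~\ref{sec:walks} contains three lemmas on random walks, and Section~\ref{sec:proof} uses them to prove Theorem~\ref{thm:strong}. The corollaries are proved in Section~\ref{sec:cors}.

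\section{Harmonic Functions, Degrees, and Random Linear Forms}\label{sec:background}

From now on we fix $\alpha_0\in(0,1]$ and allow any $m$ with $\alpha_0n\le m\le n$. Write $V=L\cup R$, $N=n+m$, $\sigma=q(1-q)$ and $x_+=\max(x,0)$. We assume that $\sigma\ge C\log n/n$, with $C$ large in terms of $\alpha_0$, and that $n$ is large. Implied constants may depend on $\alpha_0$.

\subsection{Harmonic Functions}

Let $\Delta$ be the laplacian of $G$. If $G$ is connected, $\Gamma(G)$ is the cokernel of $\Delta$ with one row and the matching column deleted. Otherwise we take the direct sum over the components, as in \cite{K}. Since $|\Gamma(G)|\le N^N$, we have $\sum_pr_p\le N\log_2N$.

A function $v$ from $V$ to an abelian group is \textbf{harmonic at} $i$ if
\[\sum_{j\sim i}(v(i)-v(j))=0.\]
We call this the equation at $i$. The function is \textbf{harmonic} if all the equations hold. Let $\kappa_p+1$ be the dimension of the space of harmonic functions $V\to\F_p$. Its quotient by the locally constant functions has dimension $r_p$. So $r_p\le\kappa_p$, with equality if $G$ is connected.

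A set of $s\le N/2$ vertices has at least $sm/4$ possible edges leaving it. A union bound shows that $G$ is connected with probability $1-O(n^{-5})$.

Let $d_i$ be the degree of $i$, and let $Z_p$ be the number of $i\in L$ for which $d_i$ is a positive multiple of $p$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $r_p\ge Z_p-m+1$.
\item If $L$ has no isolated vertex, then $\kappa_2\equiv Z_2-m+1\pmod2$.
\item Let $G$ be connected. If a nonconstant harmonic function $V\to\F_p$ lies in the span of $s$ vectors with entries in $\{0,\pm1\}$, then $p\le N^{3s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A function supported on the vertices counted by $Z_p$ is harmonic on $L$, and is locally constant only if it is zero. For such functions the $m$ equations at $R$ sum to zero, so they impose at most $m-1$ conditions.

(2) Let $u$ be the indicator of $L$. Over $\F_2$ we have $v^T\Delta v=u^T\Delta v$ for all $v$. Split the form $\Delta$ as the orthogonal sum of its radical, a nondegenerate alternating form, and copies of the form $xy$ on $\F_2$. The identity forces $u$ to have coordinate $1$ in each of these copies. Hence $\rank\Delta\equiv u^T\Delta u\equiv\sum_{i\in L}d_i\equiv n-Z_2$. Now use $\kappa_2=N-1-\rank\Delta$.

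(3) Choose a maximal subset $b_1,\dots,b_r$ of the vectors such that $\mathbf 1,b_1,\dots,b_r$ are independent mod $p$. Then $\Delta b_1,\dots,\Delta b_r$ are independent over $\mathbb Q$ and dependent mod $p$. So $p$ divides a nonzero minor of absolute value at most $r!(2N)^r\le N^{3s}$.
\end{proof}

\subsection{Degrees}

Put $P_0=4/\alpha_0$ and $c_0=\frac12\prod_{p\le P_0}p^{-1}$.

\begin{defn}
The sequence $d=(d_i)_{i\in L}$ is \textbf{good} if $\sigma m/2\le d_i\le m-\sigma m/2$ for all $i$, if $Z_p\le m/2$ for all $p>P_0$, and if at least $c_0n$ of the $d_i$ are divisible by every prime $p\le P_0$.
\end{defn}

The $d_i$ are independent binomials. By unimodality, $\P(a\mid d_i)=1/a+o(1)$ uniformly in $a$. So by Chernoff's bound, $d$ is good with probability $1-O(n^{-5})$. For $p\le P_0$, averaging $(1-q+q\omega)^m$ over the $p$th roots of unity $\omega$ gives the more precise statement that $Z_p$ has law $\Bin(n,\frac1p+O(n^{-5}))$.

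\subsection{Random Linear Forms}

The following device goes back at least to Kahn, Koml\'os and Szemer\'edi \cite{KKS}.

\begin{lemma}\label{lem:forms}
Let $\ell_1,\dots,\ell_a$ be independent random linear forms on an $\F_p$-space $U$ of dimension at most $s\le a$. Let $\Omega\subseteq U$, and suppose that $\P(\ell_i(v)=0)\le\eta\le1$ for all $i$ and all $v\in\Omega$. Then the forms have a common zero in $\Omega$ with probability at most $\eta^{a-s}\sum_{j\le s}\binom aj$.
\end{lemma}

\begin{proof}
Some set of at most $s$ forms has the same common zeros as all of them. Fix this set, expose its forms, and choose a common zero of them in $\Omega$. Each remaining form must vanish at the chosen point.
\end{proof}

\section{A Model for All the $p$-Ranks}\label{sec:model}

\begin{defn}
Given $d$, let $r_p^*$ be independent random variables as follows. If $Z_p\ge m$, then $r_p^*=Z_p-m+1$. If $Z_p<m$, then $r^*_p$ has the law of $\xi_p$, conditioned in the case $p=2$ to have the parity of $Z_2-m+1$.
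\end{defn}

\begin{thm}\label{thm:strong}
There is $C=C(\alpha_0)$ such that the following hold when $\alpha_0n\le m\le n$ and $\sigma\ge C\log n/n$.
\begin{enumerate}
\item Uniformly for $P\ge P_0$, we have $\E\sum_{p>P}(r_p-1)_+=O(P^{-2}+n^{-3})$.
\item The graph $G$ and the $r_p^*$ can be coupled, with the same $d$, so that $\E|r_p-r_p^*|\to0$ for each fixed $p$, and
\[\E\sum_p\big|(r_p-1)_+-(r_p^*-1)_+\big|\to0.\]
\end{enumerate}
\end{thm}

Note that $\E(\xi_p-1)_+\le\E\binom{\xi_p}2=O(p^{-3})$, so $\lambda$ is finite. Also $\max_p\xi_p\ge1$ almost surely, since $\sum1/p$ diverges.

\begin{prop}\label{prop:reduction}
Theorem~\ref{thm:strong} implies Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Take $\alpha_0=\alpha/2$. By unimodality, the events $\{Z_2<m,\ Z_2\text{ even}\}$ and $\{Z_2<m,\ Z_2\text{ odd}\}$ have the same probability up to $o(1)$. The variable $\xi_2$ is even with probability $\frac12$. So the conditioning on parity averages out, and
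\begin{equation}\label{eq:mean}
\E(r_p)=\E(Z_p-m+1)_++\lambda_p\P(Z_p<m)+o(1).
\end{equation}

With probability $1-o(1)$ the graph has a cycle, and then $\rank\Gamma(G)\ge1$. Hence
\begin{equation}\label{eq:rank}
\E\big|\rank\Gamma(G)-\max_pr_p^*\big|\to0.
\end{equation}
With probability $1-O(n^{-5})$ we have $Z_p\le Z_2$ for all $p\le P_0$ and $Z_p<m$ for all $p>P_0$. Assume this. If $Z_2<m$, then $Z_p<m$ for all $p$. If $Z_2\ge m$, then $\max_pr_p^*$ is the larger of $Z_2-m+1$ and a variable dominated by $\max_p\xi_p$. As $\P(|Z_2-m|\le\log n)\to0$, the latter changes the mean by $o(1)$. So \eqref{eq:mean} holds for $\rank\Gamma(G)$, with $Z_2$ and $\lambda$ in place of $Z_p$ and $\lambda_p$.

It remains to evaluate \eqref{eq:mean}. For $p\le P_0$ we may replace $Z_p$ by $Z=\Bin(n,\frac1p)$. If $\alpha\ne\frac1p$, Chernoff's bound gives the result. If $\alpha=\frac1p$, then $\theta=\frac np-m+1$ is bounded, and the central limit theorem gives $\P(Z<m)\to\frac12$ and
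\[\E(Z-m+1)_+=\E(Z-\tfrac np)_++\tfrac\theta2+o(1).\]
Finally, by de Moivre's identity (see \cite[Claim 1]{K}) and Stirling's formula,
\[\E(Z-\tfrac np)_+=\frac{(p-1)n}{p^2}\,\P\big(\Bin(n-1,\tfrac1p)=\lfloor\tfrac np\rfloor\big)=\sqrt{\frac{(p-1)n}{2\pi p^2}}\,\big(1+O(\tfrac1n)\big).\qedhere\]
\end{proof}

\section{Return Probabilities of Random Walks}\label{sec:walks}

\begin{defn}
Let $A$ be a finite abelian group and $z\in A^m$. For $\chi\in\hat A$ and $t\ge0$, put
\[\mathcal E_z(\chi)=1-\Big|\frac1m\sum_j\chi(z_j)\Big|^2=\frac1{2m^2}\sum_{j,j'}|\chi(z_j-z_{j'})-1|^2,\]
\[\rho_t(z)=\frac1{|A|}\sum_{\chi}e^{-t\mathcal E_z(\chi)}.\]
\end{defn}

Consider the walk on $A$ that jumps at rate $1$ by a uniformly chosen difference $z_j-z_{j'}$. Then $\rho_t(z)$ is the probability that it is at its starting point at time $t$. Note that $\sqrt{\mathcal E_z}$ is subadditive on $\hat A$.

Our first lemma says that $\rho_t$ keeps falling until the walk is nearly uniform on a subgroup. It uses the level set method of Hal\'asz \cite{H}, with Kneser's theorem as in \cite{Ma}.

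\begin{lemma}\label{lem:gain}
For each $\eps>0$ there is a positive integer $\tau=\tau(\eps)$ with the following property. For all $A$, $z$ and $t>0$, there is a subgroup $\Lambda\le A$ such that one coset of $\Lambda$ contains all but at most $m/t$ of the $z_j$, and
\[\rho_{\tau t}(z)\le|\Lambda|^{-1}+\eps\rho_t(z).\]
\end{lemma}

\begin{proof}
Let $h$ be a large integer, $\tau=h^3+1$, and $S=\{\chi:\mathcal E_z(\chi)\le1/(h^2t)\}$. On the $h$-fold product set $S^h$ we have $\mathcal E_z\le1/t$, so $|S^h|\le e|A|\rho_t(z)$. Let $W\subseteq S^h$ be the stabilizer of $S^h$. Kneser's theorem \cite[Theorem 5.5]{TV}, for $h$ summands, gives $|S^h|\ge h|S|-(h-1)|W|$. Thus $|S|\le|W|+(e/h)|A|\rho_t(z)$. Outside $S$ we have $e^{-\tau t\mathcal E_z}\le e^{-h}e^{-t\mathcal E_z}$. Therefore
\[\rho_{\tau t}(z)\le|W|/|A|+(e/h+e^{-h})\rho_t(z).\]
Take $\Lambda=W^\perp$. The proportion of pairs with $z_j-z_{j'}\notin\Lambda$ is the average of $\mathcal E_z$ over $W$, which is at most $1/t$. So some coset $z_{j'}+\Lambda$ has the required property.
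\end{proof}

The second lemma counts vectors with a large return probability, in the spirit of \cite{FJLS,CMMM}. We state it for words in an abstract alphabet, so that the size of $A$ does not enter.

Let $\cB$ be a set of size at most $M$, where $M\ge2$, and let $\cF$ be a finite family of functions from $\cB$ to the unit circle. Call an injection $\gamma$ of $\cB$ into a finite abelian group $A$ \textbf{admissible} if each $\chi\circ\gamma$, for $\chi\in\hat A$, is uniformly within $\frac1{50}$ of a member of $\cF$. For $\beta\in\cB^m$, let $\bar\rho_t(\beta)$ be the supremum of $1/M$ and of all the $\rho_t(\gamma\circ\beta)$ with $\gamma$ admissible.

\begin{lemma}\label{lem:count}
There is an absolute constant $C_0$ such that, for $t\ge8\log M$,
\[\sum_{\beta\in\cB^m}\bar\rho_t(\beta)^m\le13^m(2|\cF|)^{C_0\log M}.\]
\end{lemma}

\begin{proof}
Let $z=\gamma\circ\beta$ with $\gamma$ admissible and $\rho_t(z)>1/M$. The function $\varphi(s)=-\log\rho_s(z)$ is concave and nondecreasing, with $\varphi(0)=0$ and $\varphi(t)<\log M$.

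For $s\in\{t/2,t\}$, pick $\chi$ with probability proportional to $e^{-s\mathcal E_z(\chi)}$, and let $g_s(a)=\E\chi(a)$. This function is proportional to the law of the walk at time $s$. So $g_s\ge0$ and $\sum_ag_s(a)=e^{\varphi(s)}$. The average of $1-g_s(z_j-z_{j'})$ over $j,j'$ is $\varphi'(s)$. Hence there is $j'$ such that $g_s(z_j-z_{j'})\ge\frac12$ for all but at most $2m\varphi'(s)$ indices $j$.

By Hoeffding's inequality, there are $\ell=\lceil800\log(3M)\rceil$ characters whose average has real part within $\frac1{20}$ of $g_s$ on $\gamma(\cB)-z_{j'}$. Approximate them by $f_1,\dots,f_\ell\in\cF$, and put
\[\cB_s=\Big\{b\in\cB:\operatorname{Re}\frac1\ell\sum_{i}f_i(b)\overline{f_i(\beta_{j'})}\ge\frac25\Big\}.\]
This set contains every $b$ with $g_s(\gamma(b)-z_{j'})\ge\frac12$, and no $b$ with $g_s(\gamma(b)-z_{j'})<\frac14$. So $|\cB_s|\le4e^{\varphi(s)}$. It also belongs to a list of at most $M|\cF|^\ell$ sets that does not depend on $\beta$ or $\gamma$.

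Let $\nu$ be the average of the uniform measures on $\cB_{t/2}$, $\cB_t$ and $\cB$. Put $\theta=\varphi(t)-\varphi(t/2)$. Concavity gives $\varphi'(t/2)\le2(\log M)/t$ and $\varphi'(t)\le2\theta/t$. Therefore
\begin{align*}
-\frac1m\sum_j\log\nu(\beta_j)&\le\log12+\varphi(t/2)+2\varphi'(t/2)\,\theta+2\varphi'(t)\log M\\
&\le\log12+\varphi(t/2)+\frac{8\theta\log M}t\le\log12+\varphi(t).
\end{align*}
So for every $\beta$ we have $\bar\rho_t(\beta)^m\le M^{-m}+12^m\sum_\nu\prod_j\nu(\beta_j)$, where $\nu$ runs over a fixed list of at most $M^2|\cF|^{2\ell}$ probability measures. Now sum over $\beta$.
\end{proof}

The third lemma lets us use the equations on both sides of the graph almost as if they were independent.

\begin{lemma}\label{lem:block}
Let $x,y\in\F_p^m$, and let $T\le\sigma m/64$ be a positive integer. Let $a_{ij}$, for $1\le i,j\le m$, be independent Bernoulli variables of mean $q$. The probability that the matrix $(a_{ij}(x_i-y_j))$ has prescribed row and column sums is at most $(4\rho_T(x)\rho_T(y))^{m-8T}$.
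\end{lemma}

\begin{proof}
Write $c(a)=1-\cos(2\pi a/p)$. Let $w,w'\in\F_p^m$ be uniform, and put $c_{ij}=c((w_i+w'_j)(x_i-y_j))$. By Fourier inversion, the probability is at most $\E\exp(-\sigma\sum c_{ij})$.

Let $k=4T$. For a list $I=(i_1,i_1',\dots,i_k,i_k')$ of row indices, put
\[\psi(I)=\frac1p\sum_{a\in\F_p}\exp\Big(-\sum_lc(a(x_{i_l}-x_{i'_l}))\Big),\qquad c_I=\sum_{l}\sum_j(c_{i_lj}+c_{i'_lj}).\]
Since $e^{-c}\le1-c/4$ on $[0,2]$, the average of $\psi$ over all lists is at most $\rho_T(x)$. Keep only the lists with $\psi(I)\le2\rho_T(x)$. These are at least half of all lists, so the average of $c_I$ over them is at most $(4k/m)\sum c_{ij}$. Do the same for lists $J$ of column indices. As $16k/m\le\sigma$, Jensen's inequality bounds our probability by the average, over the lists kept, of $\E\exp(-2c_I-2c_J)$.

Fix $I$ and $J$. Drop from $c_I$ and $c_J$ the terms indexed by $I\times J$, and condition on $w_i$ for $i\in I$ and on $w'_j$ for $j\in J$. The expectation now factors over the other variables. Since $c(a-b)\le2c(a)+2c(b)$, the factor for $j\notin J$ is at most
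\[\frac1p\sum_{a\in\F_p}\exp\Big(-\sum_lc(a(x_{i_l}-x_{i'_l})+\theta_l)\Big)\]
for some shifts $\theta_l$. The function $e^{\cos\theta}$ has nonnegative Fourier coefficients, so this is at most $\psi(I)\le1$. Likewise the factor for $i\notin I$ is at most $\psi(J)$. There are at least $m-2k$ factors of each kind.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:proof}

We treat the primes up to a power $n^B$ by moments, and all larger primes together by reshuffling. The second argument determines $B=B(\alpha_0)$, and the first works for any $B$.

\subsection{Primes up to $n^B$}

Let $H=\bigoplus_pH_p$ be a finite group with $H_p=\F_p^{a_p}$. Let $A=H\times\hat H$, written additively. Define
\[Q(y,w)=w(y),\qquad\langle z,z'\rangle=\frac{Q(z+z')}{Q(z)Q(z')}.\]
The second expression is a perfect pairing on $A$. A subgroup $\Lambda=\bigoplus\Lambda_p$ is \textbf{isotropic} if the pairing is trivial on it, that is, if $Q$ is a character of $\Lambda$. In that case $|\Lambda_p|\le|H_p|$, and $Q=1$ on $\Lambda_p$ for odd $p$.

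By the standard counts for split orthogonal and symplectic spaces, the number of isotropic $\Lambda_p$ with $|\Lambda_p|=|H_p|$ is $\ell_p(a_p)$, where
\[\ell_p(a)=\prod_{i=0}^{a-1}(p^i+1)\quad(p\text{ odd}),\qquad\ell_2(a)=\prod_{i=1}^{a}(2^i+1).\]

\begin{prop}\label{prop:moments}
Let $B\ge1$, and let $C$ be large in terms of $B$ and $\alpha_0$. Suppose either that $H$ is fixed, or that $H=\F_p^2$ with $P_0<p\le n^B$. Then, uniformly in good $d$ (and in $p$, in the second case),
\[\E\Big(\prod_pp^{a_p\kappa_p}\Bigm|d\Big)=(1+o(1))\cM,\quad\text{where}\quad\cM=\sum_{\Lambda\text{ isotropic}}\prod_p\Big(\frac{|H_p|}{|\Lambda_p|}\Big)^{Z_p-m+1}.\]
\end{prop}

\begin{proof}
We choose $\eps\le10^{-4}$ small in terms of $\alpha_0$, then $k=\lceil C_1\log n\rceil$ with $C_1$ large in terms of $\eps,B,\alpha_0$, and then $C$ so that $4k\le\sigma m$. None of these depends on $H$. Note that $|A|\le n^{4B}$, so the number of cosets of subgroups of $A$ is $e^{o(m)}$. Note also that $\cM\ge\prod_p|H_p|^{(Z_p-m)_+}\ge1$.

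Condition on $d$. The neighborhoods of the vertices $i\in L$ are independent uniform $d_i$-subsets of $R$. We generate each one as follows. Choose $2k$ disjoint ordered pairs in $R$ and $d_i-2k$ further vertices, all uniformly. Then toss a fair coin for each pair to select one of its members. The law of the pairs has density at most $1+O(k^2/m)$ with respect to $4k$ independent uniform vertices.

There are $|H|\prod p^{a_p\kappa_p}$ harmonic functions $(x,y)\in H^L\times H^R$. Write the indicator of the equation at $j\in R$ as $|H|^{-1}\sum_{w_j\in\hat H}\prod_{i\sim j}w_j(x_i-y_j)$, put $z_j=(y_j,w_j)$, and sum over $x$. The expected number of harmonic functions becomes $\sum_{z\in A^R}W(z)$, where
\[W(z)=|H|^{-m}\prod_{i\in L}\Phi_i(z),\qquad\Phi_i(z)=\E\Big[F_{d_i}\Big(\sum_{j\sim i}z_j\Big)\prod_{j\sim i}Q(z_j)^{-1}\Big],\]
and $F_e(y,w)=\sum_{x\in H:\,ex=y}w(x)$. We must show that $\sum W(z)=(1+o(1))|H|\cM$.

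The quantity in brackets is the sum of $\prod_{j\sim i}w_j(x-y_j)$ over the $x$ with $\sum_{j\sim i}(x-y_j)=0$. So $\Phi_i$ is unchanged if we add a constant to all the $z_j$. Also, $F_e(\zeta)$ is a product over $p$. Its $p$-factor is $Q(\zeta_p)^{1/e}$ if $p\nmid e$, with $1/e$ taken mod $p$, and is $|H_p|1_{\zeta_p=0}$ if $p\mid e$.

\begin{claim}\label{claim:coset}
There is $s_0=o(m)$ with $\sum_{s\le s_0}\binom ms|A|^s\le e^{\eps m}$ for which the following holds. Apart from a set of $z$ on which $\sum|W(z)|=o(1)$, each $z$ has all but at most $s_0$ coordinates in a coset of a subgroup $\Lambda$ such that $|W(z)|\le e^{2\eps m}\cM|\Lambda|^{-m}$.
\end{claim}

\begin{proof}
Condition on everything but the coins. Then $\sum_{j\sim i}z_j=\zeta+X+X'$, where $\zeta$ is constant, and $X$ and $X'$ are independent random subset sums of the differences $z_j-z_{j'}$ along the first and last $k$ pairs. The product of the $Q(z_j)^{-1}$ splits in the same way. So the conditional expectation has the form
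\begin{equation}\label{eq:bilinear}
\sum_{a,a'\in A}f(a)f'(a')F_{d_i}(\zeta+a+a'),
\end{equation}
with $|f(a)|\le\P(X=a)$ and $|f'(a')|\le\P(X'=a')$. The matrix $(F_{d_i}(\zeta+a+a'))_{a,a'}$ is a tensor product over $p$. Its $p$-factor is $|H_p|$ times a unitary matrix: a permutation matrix if $p\mid d_i$, and a Fourier matrix between two diagonal unitaries otherwise.

Suppose first that $H=\F_p^2$ with $P_0<p\le n^B$. By Parseval's identity, the average of $\sum_a\P(X=a)^2$ over the pairs is at most $1+O(k^2/m)$ times
\[|A|^{-1}\sum_\chi(1-\mathcal E_z(\chi)/2)^k\le\rho_{k/2}(z).\]
Thus \eqref{eq:bilinear} gives $|\Phi_i|\le(1+O(k^2/m))|H|\rho_{k/2}(z)$. Use this for $m$ vertices, including all those with $p\mid d_i$, and use $|\Phi_i|\le1$ for the others. We get
\[|W(z)|\le e^{o(m)}\rho_{k/2}(z)^m.\]
Let $t=k/(2\tau(\eps^2))$ and $s_0=m/t$. For large $C_1$, the condition on $s_0$ holds and $t\ge8\log|A|$. Apply Lemma~\ref{lem:count} with $\cB=A$ and $\cF=\hat A$. It shows that the $z$ with $\rho_{k/2}(z)\le\eps\rho_t(z)$ contribute at most $e^{o(m)}(13\eps)^m$. For the other $z$, Lemma~\ref{lem:gain} gives a coset with $(1-\eps)\rho_{k/2}(z)\le|\Lambda|^{-1}$, as required.

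Now suppose that $H$ is fixed. Call a value popular if $z$ takes it at least $mk^{-1/4}$ times. Let $\Lambda$ be generated by the differences of popular values, and let $s_0=|A|mk^{-1/4}$. Condition also on the coins of the pairs that contain an unpopular value. Then $X,X'\in\Lambda$. With probability $1-o(1)$, each pair of popular values occurs at least $\sqrt k/2$ times in each half, and then $X$ and $X'$ are within $o(1)$ of uniform on $\Lambda$.

Restricted to $\Lambda_p$, the $p$-factor of our matrix has norm at most $|H_p|$, and also at most $|\Lambda_p|$ if $p\nmid d_i$. Writing $h_p=|H_p|/|\Lambda_p|$, we get
\[|\Phi_i|\le(1+o(1))\prod_{p\mid d_i}h_p\prod_{p\nmid d_i}\min(1,h_p).\]
In the product over $i$, the prime $p$ contributes $h_p^{Z_p}$ if $h_p\ge1$, and $h_p^n$ otherwise. Both are at most $h_p^m|H_p|^{(Z_p-m)_+}$, which proves the claim.
\end{proof}

For $\chi\in\hat A$ put $f_\chi=\chi/Q$. Translation permutes these functions, up to constant factors. Call $z$ \textbf{regular} for a coset if at most $s_0$ coordinates lie outside the coset, and the mean of each $f_\chi$ over the other coordinates is within $\frac1{10}$ of its mean over the coset.

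By Hoeffding's inequality, the second condition fails for a proportion at most $4|A|e^{-m/500}$ of the choices of the coordinates inside the coset. So by Claim~\ref{claim:coset}, the $z$ that are regular for no coset contribute at most $e^{3\eps m-m/500+o(m)}\cM+o(1)=o(\cM)$.

Now let $z$ be regular for a coset, which we translate to a subgroup $\Lambda$. Let $s$ be the number of coordinates outside $\Lambda$. If $\Lambda$ is not isotropic, the mean of each $f_\chi$ on $\Lambda$ is a Gauss sum of modulus at most $2^{-1/2}$. If $\Lambda$ is isotropic, the mean is $0$ unless $f_\chi=1$ on $\Lambda$. So whenever $f_\chi$ is not identically $1$ on $\Lambda$, we have $|\frac1m\sum_jf_\chi(z_j)|\le0.9$. Averaging over the coins and then over the pairs gives
\[\Big|\E\prod_{j\sim i}f_\chi(z_j)\Big|\le2\Big(\frac{1+0.9^2}2\Big)^k.\]
Expand $F_{d_i}$ in characters. Its coefficients are at most $|H|$ in modulus, so for large $C_1$ these $\chi$ contribute at most $\eta=n^{-3}|A|^{-1}$ to $\Phi_i$. In particular, the $z$ that are regular for a non-isotropic coset contribute at most $|A|^m\eta^n=o(1)$.

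Let $\Lambda$ be isotropic, and let $\zeta$ be the sum of those $z_j\notin\Lambda$ with $j\sim i$. Collecting the remaining characters gives
\[\Phi_i=\E\Big[\Psi_i(\zeta)\prod_{j\sim i,\ z_j\notin\Lambda}Q(z_j)^{-1}\Big]+O(\eta),\qquad\Psi_i(\zeta)=\frac1{|\Lambda|}\sum_{a\in\Lambda}\frac{F_{d_i}(\zeta+a)}{Q(a)}.\]
Again put $h_p=|H_p|/|\Lambda_p|$, and let $b_i=\prod_{p\mid d_i}h_p\ge1$. If $p\mid d_i$, the $p$-factor of $\Psi_i(\zeta)$ has modulus $h_p1_{\zeta_p\in\Lambda_p}$. If $p\nmid d_i$, then $Q^{1/d_i}=Q$ on $\Lambda_p$, so it has modulus $1_{\zeta_p\in\Lambda_p^\perp}$. Thus $|\Psi_i|\le b_i$, and the same calculation gives $\Psi_i(0)=b_i$.

\medskip\noindent{\bf The case $s=0$.}
Here $W(z)=(1+o(1))|H|^{-m}\prod_ph_p^{Z_p}$. There are $|H|^2/|\Lambda|$ cosets of $\Lambda$, each with $(1-o(1))|\Lambda|^m$ such $z$. No $z$ is counted twice, since by regularity its coordinates do not lie in a smaller coset. The total is $(1+o(1))|H|\cM$.

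\medskip\noindent{\bf The case $s\ge1$.}
Suppose first that $h_p>1$ for some $p>P_0$. As $Z_p\le m/2$, the term of $\Lambda$ in $\cM$ is at most $2^{1-m/2}\cM$. So all such $\Lambda$ contribute at most $e^{\eps m+o(m)}2^{-m/2}|H|\cM$.

Otherwise $\Lambda_p^\perp=\Lambda_p$ for all $p>P_0$. Consider the vertices, at least $c_0n$ of them, whose degree is divisible by every $p\le P_0$. For these, $\Psi_i(\zeta)=0$ unless $\zeta\in\Lambda$. With probability at least $2c\min(1,ks/m)$, where $c>0$ is absolute, some pair has exactly one value outside $\Lambda$. Its coin changes $\zeta$ modulo $\Lambda$. Hence
\[|\Phi_i|\le b_i\big(1-c\min(1,ks/m)\big)+O(\eta).\]
Relative to the terms with $s=0$ for the same coset, the contribution is at most
\[(1+o(1))\sum_{1\le s\le s_0}\binom ms|A|^se^{-cc_0\min(m,ks)}.\]
This is $o(1)$ when $\eps<cc_0$ and $C_1$ is large.
\end{proof}

\subsection{Primes above $n^B$}

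Let $v:V\to\F_p$. A set of vertices is \textbf{dissociated} for $v$ if the sums of $v$ over its subsets are distinct. It is \textbf{$K$-dissociated} if this holds for the subsets of size at most $K$. A \textbf{signed sum} is a combination with coefficients in $\{0,\pm1\}$.

If $Y$ is a maximal dissociated subset of $D$, then every value of $v$ on $D$ is a signed sum of its values on $Y$. If $Y$ is a maximal $K$-dissociated subset, the same is true with at most $2K$ nonzero terms.

For $x,x'$ on the same side, let $D_{xx'}$ be the set of vertices adjacent to exactly one of them.

\begin{prop}\label{prop:rich}
For each $B_0\ge1$ there are $B$ and $C$, depending on $B_0$ and $\alpha_0$, such that the following holds with probability $1-O(n^{-5})$. For every prime $p>n^B$ and every nonconstant harmonic $v:V\to\F_p$, some $D_{xx'}$ has a subset of size greater than $B_0\log n$ that is dissociated for $v$.
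\end{prop}

\begin{proof}
We only consider outcomes in which $G$ is connected. Call a nonconstant harmonic function $V\to\F_p$, for any $p$, \textbf{poor} if it has no dissociated set as in the statement. The following three claims each hold with probability $1-O(n^{-5})$, for all primes at once, if $C$ is large enough.

\begin{claim}\label{claim:sparse}
There is $c_1=c_1(\alpha_0)>0$ such that no nonconstant harmonic function is constant on both $L\setminus X$ and $R\setminus X$ for a set $X$ with $|X|\le s_1=c_1n/\log n$.
\end{claim}

\begin{proof}
An edge indicator can be generated so that with probability $2\min(q,1-q)$ it is a fair coin. So a linear combination of edge indicators with $\ell$ nonzero coefficients vanishes with probability at most $\exp(-c\min(1,\sigma\ell))$, with $c>0$ absolute.

If the two constants agree, subtract them, and take $X$ to be the support, of size $s\ge1$. One side contains at least $s/2$ vertices of $X$. The vertices of the other side outside $X$ give at least $m/2$ independent equations, each with at least $s/2$ nonzero coefficients. By Lemma~\ref{lem:basic}(3), $p\le N^{3s}$. Lemma~\ref{lem:forms} and a union bound over $X$ and $p$ give probability at most $N^{6s}\exp(-c'm\min(1,\sigma s))$. The sum over $s\le s_1$ is $O(n^{-5})$ if $c_1$ is small and $C$ is large.

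If the constants differ, the function lies in the span of at most $s_1+2$ indicator vectors determined by $X$. Each equation at $L\setminus X$ has at least $m/2$ nonzero coefficients. The same argument gives $N^{6(s_1+2)}e^{-c'm}$, which is exponentially small.
\end{proof}

\begin{claim}\label{claim:list}
There is a list of at most $N^{(2B_0+1)N}$ matrices, not depending on $G$, with entries in $\{0,\pm1\}$ and at most $m/10$ columns, such that every poor function lies in the column span of one of them.
\end{claim}

\begin{proof}
Fix $J=\lceil\sigma^{-1}\log(80/\alpha_0)\rceil$ disjoint pairs on each side. A vertex avoids the sets $D_{xx'}$ of all the pairs opposite it with probability $(1-2\sigma)^J\le\alpha_0/80$. These events are independent within each side. So, except with exponentially small probability, the $2J$ sets cover all but $m/20$ vertices.

Given a poor function, use one generator for each uncovered vertex, and $\lfloor B_0\log n\rfloor$ generators for each of the $2J$ sets. For large $C$ this is at most $m/10$ generators. To specify the matrix, we either declare a vertex uncovered, or give its set and its signed sum. There are at most $(1+2J\cdot3^{B_0\log n})^N$ choices.
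\end{proof}

\begin{claim}\label{claim:short}
There is $K=K(B_0,\alpha_0)$ with the following property. Let $\delta>0$ be fixed, let $u=\lfloor\delta m/\log n\rfloor$, and let $C$ be large in terms of $\delta$ as well. Then no poor function has a $K$-dissociated set of size $u$ within one side.
\end{claim}

\begin{proof}
Let $X$ be a set of $u$ vertices on one side. For $i$ on the other side, let $k_i$ be its number of neighbors in $X$. Call $i$ useful if $K\le k_i\le u-K$. For large $C$ this has probability at least $0.9$. There are $e^{o(n)}$ sets $X$, so except with exponentially small probability each has at least $m/2$ useful vertices.

Fix $X$, and condition on the $k_i$ and on the edges not meeting $X$. The equations at the useful vertices are independent. For a given $v$, the equation at $i$ prescribes the sum of $v$ over a uniform $k_i$-subset of $X$. Passing to the complement, assume $k_i\le u/2$, and reveal all but $K$ elements of the subset. If $X$ is $K$-dissociated for $v$, the equation holds with probability at most $\binom{\lceil u/2\rceil}K^{-1}\le N^{-K/2}$.

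Apply Lemma~\ref{lem:forms} to each column span from Claim~\ref{claim:list}, and sum over the list, over $X$, and over $p\le N^N$. The total is at most $4^NN^{(2B_0+2)N}N^{-Km/5}$, which is exponentially small for large $K$.
\end{proof}

We now fix the remaining constants. Let $\eps$ be small in terms of $\alpha_0$. Put $M=N^{2K}$ and $B=2K+1$. Let $t=O(\log n)$ be an integer with $t\ge8\log M$ and $3m/t\le s_1$, and let $T=\tau(\eps)t$. Then take $\delta$ small, and finally $C$ large. Suppose that the three claims hold and that $v$ is poor modulo some $p>n^B$.

By Claim~\ref{claim:short}, there is $g\in\F_p^{2u}$ such that every value of $v$ is $b\cdot g$ for some $b\in\{0,\pm1\}^{2u}$ with at most $2K$ nonzero entries. There are at most $M$ such vectors $b$. Lemma~\ref{lem:basic}(3) gives $p\le N^{6u}$.

Call $b$ and $b'$ equivalent if $b\cdot g=b'\cdot g$. This relation is determined by the $\F_p$-span of the differences of equivalent vectors, and $2u$ such differences generate the span. So for each $p$ there are at most $M^{4u}$ possible relations. For each, fix a set $\cB$ of representatives. The injection $\gamma(b)=b\cdot g$ of $\cB$ into $\F_p$ is admissible for the family
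\[\cF=\big\{b\mapsto e^{2\pi i\,b\cdot\theta/(1000K)}:\theta\in(\Z/1000K\Z)^{2u}\big\}.\]
We take $\delta$ so small that $e^{8Tu/m}\le2$ and that each of
\[N^{6u},\qquad M^{4u},\qquad(2|\cF|)^{C_0\log M},\qquad(M^2/\eps)^{3u}\]
is at most $2^m$. Then Lemma~\ref{lem:count} gives $\sum_{\beta\in\cB^m}\bar\rho_t(\beta)^m\le26^m$.

There is $I\subseteq L$ with $|I|=m$ such that one of $v|_I$ and $v|_R$ cannot be made constant by deleting at most $m/t$ coordinates. Indeed, if $v|_R$ can, then by Claim~\ref{claim:sparse} a maximal family of disjoint pairs in $L$ with unequal values has more than $m/t$ members. Put $\lfloor m/t\rfloor+1$ of these pairs in $I$.

Write $v|_I=\gamma\circ\beta$ and $v|_R=\gamma\circ\beta'$. For one of these vectors, Lemma~\ref{lem:gain} holds with $\Lambda=\F_p$. For the other we use $\rho_T\le\rho_t$. Since $1/p\le\eps/M$, we get
\begin{equation}\label{eq:gain}
\rho_T(v|_I)\,\rho_T(v|_R)\le\vartheta:=2\eps\,\bar\rho_t(\beta)\,\bar\rho_t(\beta').
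\end{equation}

Fix $p,I,\cB,\beta,\beta'$. Let $U$ be the space of functions that are harmonic on $L\setminus I$ and whose values on $I$ and $R$ are $\beta_i\cdot g$ and $\beta'_j\cdot g$ for some $g\in\F_p^{2u}$. It depends only on the edges at $L\setminus I$. If $G$ is connected, the degrees are nonzero mod $p$, so $\dim U\le2u$. Then there is a set $S$, consisting of $2u$ vertices of $I$ and $2u$ vertices of $R$, such that every member of $U$ that is harmonic on $S$ is harmonic.

Fix $S$ too, and expose the edges meeting $S\cup(L\setminus I)$. Using only this information, choose $v^*\in U$ that is harmonic on $S$ and satisfies \eqref{eq:gain}, if there is one. If a poor function with these data exists, then $v^*$ exists and is harmonic. We bound the probability of this by applying Lemma~\ref{lem:block} to the unexposed block $(I\setminus S)\times(R\setminus S)$.

Deleting $2u$ coordinates of a vector $z$ lowers $\mathcal E_z$ by at most $8u/m$, so it multiplies $\rho_T$ by at most $2$. As $8T\le u$, the probability is at most
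\[(16\vartheta)^{m-3u}\le2^m(32\eps)^m\bar\rho_t(\beta)^m\bar\rho_t(\beta')^m.\]
Summing over $\beta,\beta'$, then over $p$ and $\cB$, and then over $I$ and $S$, gives at most $4^N(256\cdot26^2\eps)^m$. This is exponentially small if $\eps$ is small in terms of $\alpha_0$.
\end{proof}

\begin{prop}\label{prop:large}
There is $B=B(\alpha_0)$ such that, with probability $1-O(n^{-5})$, we have $r_p\le1$ for all primes $p>n^B$.
\end{prop}

\begin{proof}
Let $s=\lceil9\log_2N\rceil$, and choose $B_0$ with $B_0\log n\ge1350s$. Suppose that $G$ is connected, that the conclusion of Proposition~\ref{prop:rich} holds, and that $r_p\ge2$ for some $p>n^B$.

\begin{claim}\label{claim:pair}
There are $x,x'$ on one side, and harmonic functions $v$ and $v^\circ$ mod $p$, such that $v(x)=v(x')=0$, $v^\circ(x)\ne v^\circ(x')$, and $D_{xx'}$ contains a set of size $s$ that is dissociated for $v$.
\end{claim}

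\begin{proof}
Take harmonic $v_1,v_2$ with $\mathbf1,v_1,v_2$ independent, and put $f=(v_1,v_2)$. The degrees are nonzero mod $p$, so a harmonic function that is constant on one side is constant. Hence $f(L)$ and $f(R)$ each affinely span $\F_p^2$.

Proposition~\ref{prop:rich} gives $Y\subseteq D_{x_1x_2}$, dissociated for $v_1$, with $|Y|\ge1350s$. Extend $\{x_1,x_2\}$ to a set $S$ of at most five vertices on the same side such that $f(S)$ affinely spans. Each $j\in Y$ splits $S$ into its neighbors and its non-neighbors, both nonempty. The differences of $f$ across this split span $\F_p^2$.

There are at most $45$ ways to choose two pairs in $S$. So there are pairs $x,x'$ and $y,y'$ such that $f(x)-f(x')$ and $f(y)-f(y')$ are independent, and $Y'=Y\cap D_{xx'}\cap D_{yy'}$ has size $h\ge30s$. Let $v$ and $v'$ be nonconstant affine functions of $f$ vanishing at $x,x'$ and at $y,y'$ respectively. Since $f$ separates each pair, it suffices to find a dissociated set of size $s$ in $Y'$ for $v$ or for $v'$.

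Suppose there is none. Write a subset sum of $v$ on $Y'$ as $\sum c_jv(j)$ with integers $c_j\ge0$, minimizing first $\sum c_j$ and then $c$ lexicographically. Then $\sum c_j\le h$. The support of $c$ is dissociated: if distinct subsets $Y_1,Y_2$ of it had equal sums, one of $c\pm(1_{Y_1}-1_{Y_2})$ would be smaller. So the number of subset sums is at most $\sum_{i\le h/30}\binom hi^2\le2^{0.43h}$. The same holds for $v'$.

But $v_1$ is a combination of $\mathbf1$, $v$ and $v'$, and it has $2^h$ subset sums on $Y'$. Thus $2^h\le(h+1)2^{0.86h}$, which is false for large $n$.
\end{proof}

Fix $x,x'$. We bound the probability that $G$ is connected and the claim holds for this pair and some prime. Condition on the edges not meeting $x,x'$, on their common neighbors, and on $D=D_{xx'}$. The neighbors of $x$ in $D$ then form a uniform random subset of $D$.

The matrix $\Delta''$ obtained from $\Delta$ by deleting the rows and columns of $x$ and $x'$ is now determined. If $G$ is connected it is positive definite, so we may assume $0<\det\Delta''\le N^N$. There are at most $N\log_2N$ primes $p$ dividing this determinant. For each, choose if possible a vector $v_p\in\ker(\Delta''\bmod p)$ with a dissociated set of size $s$ in $D$. Extend it by zero to $x$ and $x'$.

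If the claim holds for $p$, then $v_p$ exists. The vector $\Delta v_p$ is supported on $\{x,x'\}$ and has sum zero. By the symmetry of $\Delta$,
\[0=(v^\circ)^T\Delta v_p=(v^\circ(x)-v^\circ(x'))\,(\Delta v_p)(x).\]
So $\sum_{j\sim x}v_p(j)=0$, which has conditional probability at most $2^{-s}$. Summing over $p$ and the pair gives $N^3(\log_2N)2^{-s}=O(n^{-5})$.
\end{proof}

\subsection{Completing the Proof}

Take $B$ from Proposition~\ref{prop:large}. For good $d$ and $P_0<p\le n^B$, Proposition~\ref{prop:moments} with $H=\F_p^2$ gives $\E(p^{2\kappa_p}\mid d)=(2+o(1))(p+1)$. Hence
\[\E\big((r_p-1)_+\mid d\big)\le\E(p^{2\kappa_p-4}\mid d)=O(p^{-3}).\]
The event that $d$ is not good, or that $r_p\ge2$ for some $p>n^B$, has probability $O(n^{-5})$. On it we use $\sum r_p\le N\log_2N$. This proves part (1) of Theorem~\ref{thm:strong}.

For part (2) we need to recover a law from its moments. The argument is that of Heath-Brown \cite{HB}.

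\begin{lemma}\label{lem:unique}
Let $(X_p)$ be random nonnegative integers indexed by a finite set of primes, where $X_2$, if present, has constant parity. Suppose that $\E\prod p^{a_pX_p}=\prod\ell_p(a_p)$ for all $a_p\ge0$. Then $(X_p)$ has the law of $(\xi_p)$, with $\xi_2$ conditioned on that parity.
\end{lemma}

\begin{proof}
We have $\E(z^{\xi_p})=\prod_i(1+zp^{-i})/(1+p^{-i})$. This equals $\ell_p(a)$ at $z=p^a$, and for $p=2$ it vanishes at $z=-2^a$. So the stated law has these moments.

Let $g_{p,r}(z)=\prod_{j\ne r}(1-zp^{-j})$, where $j$ runs over the nonnegative integers, of the given parity if $p=2$. Its $a$th Taylor coefficient is $O_{p,r}(p^{-a(a+1)/2})$ for odd $p$, and $O(2^{-a(a-1)})$ for $p=2$. Meanwhile $\ell_p(a)=O(p^{a(a-1)/2})$ for odd $p$, and $\ell_2(a)=O(2^{a(a+1)/2})$. So $\E\prod_pg_{p,x_p}(p^{X_p})$ can be computed term by term from the moments. It is a known nonzero multiple of $\P(X_p=x_p\text{ for all }p)$.
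\end{proof}

Fix $P\ge P_0$ and let $d$ be good. For $p\le P$, Proposition~\ref{prop:moments} with $H=\F_p$ gives
\[\E(p^{\kappa_p}\mid d)=(1+o(1))\big(\ell_p(1)+p^{Z_p-m+1}\big).\]
By Lemma~\ref{lem:basic}(1), the variable $\kappa_p-(Z_p-m+1)_+$ is nonnegative. So its conditional mean is $O(1)$, and is $o(1)$ if $Z_p\ge m+\log n$. In particular $\E(|\kappa_p-r_p^*|\mid d)=O(1)$ under any coupling.

With probability $1-o(1)$, the sequence $d$ is good and $|Z_p-m|\ge\log n$ for all $p\le P$. Take any sequence of such $d$. Pass to a subsequence along which the set $\mathcal P=\{p\le P:Z_p<m\}$ and the parity of $Z_2-m$ are constant. If $H$ involves only primes in $\mathcal P$, then $\cM\to\prod\ell_p(a_p)$. Thus $(\kappa_p)_{p\in\mathcal P}$ is tight, and its limit points have these moments. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:unique}, it converges in law to $(r_p^*)_{p\in\mathcal P}$. The moment bounds also give uniform integrability.

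Couple $(\kappa_p)_{p\le P}$ and $(r_p^*)_{p\le P}$ optimally for each $d$. Bad $d$ and disconnected $G$ have probability $O(n^{-5})$, so we obtain $\E\sum_{p\le P}|r_p-r_p^*|\to0$.

Finally, the bound in part (1) also holds for the $r_p^*$. Indeed, $r_p^*$ has the law of $\xi_p$ if $p>m$, or if $d$ is good and $p>P_0$. Letting $P$ tend to infinity slowly with $n$ proves part (2). \qed

\section{Proofs of the Corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
We use \eqref{eq:rank} and the description of $\max_pr_p^*$ that follows it. If $\alpha>\frac12$, then $Z_p<m$ for all $p$ with probability $1-o(1)$, and the parity of $Z_2$ is asymptotically uniform. If $\alpha<\frac12$, then $\max_pr_p^*=Z_2-m+1$ with probability $1-o(1)$. With probability $1-o(1)$ there are no isolated vertices, so $Z_2$ counts all the even degrees in $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
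The same description gives
\[\P(\Gamma(G)\text{ is cyclic})=\P(Z_2<m)\prod_p\P(\xi_p\le1)+o(1).\]
The first factor tends to $1$ if $\alpha>\frac12$, and to $\frac12$ if $\alpha=\frac12$. From the generating function,
\[\P(\xi_p\le1)=\Big(1+\sum_ip^{-i}\Big)\prod_i(1+p^{-i})^{-1}.\]
By Euler's identity $\prod_{i\ge1}(1+p^{-i})^{-1}=\prod_{i\ge1}(1-p^{1-2i})$, this equals $\prod_{i\ge1}(1-p^{-2i-1})$ for odd $p$. For $p=2$, the extra index $i=0$ multiplies that expression by $\frac34$.
\end{proof}

We close by checking that Theorem~\ref{thm:main} fails at both ends of the range of $q$ if $C$ is too small.

Let $\alpha<\frac15$ and $0<c<1.4$. Choose $q$ with $qm=c\log n+O(1)$ and $qm\sin\frac{2\pi}5\in2\pi\Z$. Then
\[\E(Z_5)=\frac n5\sum_{\omega^5=1}(1-q+q\omega)^m-n(1-q)^m=\frac n5+\Big(\frac25+o(1)\Big)ne^{-(1-\cos\frac{2\pi}5)qm}.\]
The last term tends to infinity. By Lemma~\ref{lem:basic}(1), formula (1) of the theorem fails, even with error $O(1)$.

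Now let $1-q=c\log n/m$ with $0<c<1$. With probability $1-o(1)$, there are $n^{1-c+o(1)}$ vertices of $L$ adjacent to all of $R$. If $p\mid m$, every function supported on them with sum zero is harmonic mod $p$. So the expected rank of $\Gamma(G)$ is unbounded, even for $\alpha>\frac12$.

\end{document}
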